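\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The stability of finite sets in groups of bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a subset of $\F_2^\infty$ of size $N$ is always $O(N^{0.919})$-stable, and can have the $k$-order property with $k=\Omega(N^{0.598})$. We also show that in any Abelian group of exponent $r$ a set of size $N$ is $O_r(N^{1-c/\log r})$-stable for an absolute $c>0$, which is best possible apart from the value of $c$.
\end{abstract}

\maketitle

\setcounter{section}{1}

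Terry and Wolf \cite{TW19} brought the model-theoretic notion of stability into additive combinatorics, and Sanders \cite{San20} then asked how unstable a set of a given size can be. In this note we improve his upper and lower bounds for dyadic groups, and extend the upper bound to all Abelian groups of bounded exponent.

Let $A$ be a subset of an Abelian group $G$ and let $k \in \N$. Two vectors $s,t \in G^k$ \textbf{witness the $k$-order property} in $A$ if
\begin{equation*}
s_i+t_j \in A \quad\Longleftrightarrow\quad i \leq j,
\end{equation*}
and we use the same language for the sets $S$ and $T$ of their entries. If there are such vectors then $A$ has the \textbf{$k$-order property}, and otherwise $A$ is \textbf{$k$-stable}. The terminology goes back to Shelah \cite{She71}. Most work on the subject, for example \cite{TW19,CPT17,Con20}, describes the structure of sets which are $k$-stable for a fixed $k$. Here $k$ will be a power of $|A|$.

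Witnesses remain witnesses when we restrict to a subset of the indices. The $s_i$ are distinct, as are the $t_j$, and since every $s_1+t_j$ lies in $A$ we have $k \leq |A|$. If $d \in G$ has order at least $2N$ then $s_i:=-id$ and $t_j:=jd$ witness the $N$-order property in $\{0,d,\dots,(N-1)d\}$. Thus the trivial bound can only be improved in groups of bounded exponent.

For $\F_2^\infty$, the direct sum of countably many copies of $\F_2$, Sanders showed that it can be improved by a power. Write $H(x):=-x\log_2x-(1-x)\log_2(1-x)$. The argument of \cite{San20} shows that sets of size $N$ are $O(N^{1-c})$-stable with $c=c_0/(15-14c_0)$ and $c_0=1-H(1/3)$, which is an exponent of $0.994\dots$. We know of no subsequent improvement. Our first result is the following.
\begin{theorem}\label{thm.dyadic}
If $A \subset \F_2^\infty$ has size $N$ then it is $O(N^{H(1/3)})$-stable. Here $H(1/3)=0.918\dots$.
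\end{theorem}
Both this theorem and its predecessor depend on an identity special to characteristic $2$, and the case of other exponents is left open in \cite{San20}. We settle it by a different argument.
\begin{theorem}\label{thm.exponent}
Suppose that $G$ is an Abelian group of exponent $r \geq 2$ and $A \subset G$ has size $N$. Then $A$ is $O_r\big(N^{1-1/(55\log_2 r)}\big)$-stable.
\end{theorem}
An Abelian group therefore admits a power saving exactly when it has bounded exponent. The dependence of the saving on $r$ is of the right order.
\begin{proposition}\label{prop.exponent}
For all $r \geq 2$ and $N \in \N$ some $A \subset (\Z/r\Z)^\infty$ of size $N$ has the $k$-order property with $k \geq (N/r)^{1-1/\log_2 r}$.
\end{proposition}
The argument behind Theorem \ref{thm.exponent} gives something new in characteristic $2$ as well. In terms of the size of the ambient group, the bound obtained in \cite{San20} for subsets of $\F_2^n$ has exponent $H(1/3)$, and we lower this to $H(1/4)=0.811\dots$. Put
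\begin{equation*}
\kappa:=2^{H(1/4)-1}=2\cdot 3^{-3/4}=0.877\dots.
\end{equation*}
\begin{theorem}\label{thm.dense}
Suppose that $p$ is prime and $A \subset \F_p^n$. Then $A$ is $O((\kappa p)^n n\log p)$-stable. In particular all subsets of $\F_2^n$ are $O(n2^{H(1/4)n})$-stable.
\end{theorem}
In the other direction, Terry and Wolf \cite[Example 3]{TW19} showed that the exponent in Theorem \ref{thm.dyadic} cannot be less than $1/2$, and Sanders raised this to $0.541\dots$. We raise it further.
\begin{proposition}\label{prop.lower}
For all $N \in \N$ some $A \subset \F_2^\infty$ of size $N$ has the $k$-order property with $k=\Omega(N^\gamma)$, where $\gamma:=\log(384/35)/\log(384/7)=0.598\dots$.
\end{proposition}
Two comments are in order. First, we have not determined the best exponent for $\F_2^\infty$: we only place it between $0.598$ and $0.919$. In particular we cannot prove Theorem \ref{thm.dyadic} with $H(1/4)$ in place of $H(1/3)$, and we indicate the obstacle below.

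Secondly, all our upper bounds come from the polynomial method of Croot, Lev and Pach \cite{CLP17} and Ellenberg and Gijswijt \cite{EG17}, as did those of \cite{San20}. We use it in the group ring form found in Petrov \cite{Pet16} and Blasiak, Church, Cohn, Grochow and Umans \cite{BCCGU17}. That the method tolerates triangular as well as diagonal configurations is also known; see Sawin and Tao \cite{ST16} and Kim and Oum \cite{KO17}. The next lemma collects what we need from this circle of ideas, and we include the proof for completeness.

For functions $\mu,\nu$ from a finite Abelian group $G$ to $\F_p$ we write $\mu\ast\nu(z):=\sum_{x+y=z}\mu(x)\nu(y)$ and $\widetilde{\mu}(x):=\mu(-x)$. We write $\delta_x$ for the indicator function of $\{x\}$.
\begin{lemma}\label{lem.clp}
Suppose that $G$ is a finite Abelian group, $V \leq G$ is isomorphic to $\F_p^n$, and $q \in \{3,4\}$. Then there is a space $J$ of functions $G \rightarrow \F_p$, closed under $\mu \mapsto \widetilde{\mu}$, with the following properties.
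\begin{enumerate}
\item The convolution of any $q$ elements of $J$ is zero.
\item If $\preceq$ is a total order on a set $X \subset G$ then, for all but at most $2^{(H(1/q)-1)n}|X+V|$ elements $x \in X$, there is $\mu \in J$ supported in $\{x' \in X: x' \preceq x\}$ with $\mu(x)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the ring of functions $G \rightarrow \F_p$ under convolution. Let $v_1,\dots,v_n$ be a basis of $V$ and put $y_i:=\delta_{v_i}-\delta_0$. Then $y_i^p=0$, and the monomials $y^e$ with $e \in \{0,\dots,p-1\}^n$ form a basis for the functions supported in $V$. Let $I$ be the ideal generated by $y_1,\dots,y_n$, and put
\begin{equation*}
J:=I^a \quad\text{where}\quad a:=\lfloor (p-1)n/q\rfloor+1.
\end{equation*}
The map $\mu \mapsto \widetilde{\mu}$ is a ring automorphism and $\widetilde{y_i}=-\delta_{-v_i}\ast y_i$, so it preserves $I$ and $J$. Since $I^{(p-1)n+1}=0$ and $qa>(p-1)n$ we have (1).

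The functions supported in a coset $g+V$ have the basis $\delta_g \ast y^e$, and $\delta_g\ast y^e \in J$ unless $\sum_i e_i \leq (p-1)n/q$. The proportion of $e$ satisfying this inequality is $\mathbb{P}(\sum_i u_i \leq n/q)$, where the $u_i$ are independent and uniform on $\{0,\frac{1}{p-1},\dots,1\}$. By convexity $(q-1)^{-u} \leq 1-u+u/(q-1)$ for $u \in [0,1]$, so $\mathbb{E}(q-1)^{-u_i} \leq q/(2(q-1))$. Markov's inequality now gives
\begin{equation*}
\mathbb{P}\Big(\sum_i u_i \leq n/q\Big) \leq \left((q-1)^{1/q}\cdot\frac{q}{2(q-1)}\right)^n=2^{(H(1/q)-1)n}.
\end{equation*}
Hence, among the functions supported in $X+V$, those in $J$ have codimension at most $\sigma:=2^{(H(1/q)-1)n}|X+V|$. The same is then true among the functions supported in $X$.

Finally, as $x$ increases through $X$, the dimension of the space of elements of $J$ supported in $\{x' \in X: x' \preceq x\}$ grows in steps of $0$ or $1$ to at least $|X|-\sigma$. When the step at $x$ is $1$ there is a function $\mu$ as in (2).
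\end{proof}
In \cite{San20} the problem is moved to a small group by a homomorphism which is injective on a large sumset, and the exponent is lost in bounding the size of that group. For Theorem \ref{thm.dyadic} it is enough to keep a single diagonal of sums out of the image of $A$, and a random homomorphism does this at the cost of only a constant factor.
\begin{proof}[Proof of Theorem \ref{thm.dyadic}]
Suppose that $s$ and $t$ witness the $k$-order property in $A$, and put $d_c:=s_{c+1}+t_c$ for $1 \leq c<k$. None of these lies in $A$. They are also distinct, as observed in \cite{San20} for the main diagonal: if $c<c'$ and $d_c=d_{c'}$ then $s_{c+1}+t_{c'}=s_{c'+1}+t_c$, where the left side is in $A$ and the right side is not.

Let $n$ be such that $4N \leq 2^n<8N$, and let $\phi$ be a uniformly random homomorphism from the finite group generated by $A$ and the entries of $s$ and $t$ to $\F_2^n$. Call $c$ \textbf{good} if
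\begin{equation*}
\phi(d_c) \neq \phi(z) \text{ for all } z \in A \cup \{d_{c'}: c' \neq c\}.
\end{equation*}
There are fewer than $2N$ such $z$ and none of them is $d_c$, so $c$ is good with probability at least $1/2$. Fix $\phi$ for which the set $C$ of good indices has size at least $(k-1)/2$.

For $c \in C$ put $x_c:=\phi(s_{c+1})$, $y_c:=\phi(t_c)$ and $z_c:=x_c+y_c=\phi(d_c)$. The $z_c$ are distinct. Since $x_i+y_j \in \phi(A)$ when $i<j$, we also have
\begin{equation}\label{eqn.triangular}
x_i+y_j \neq z_l \text{ whenever } i,j,l \in C \text{ and } i<j.
\end{equation}
Taking $l=j$ shows that the $x_c$ are distinct, and taking $l=i$ shows that the $y_c$ are distinct.

Apply Lemma \ref{lem.clp} with $G=V=\F_2^n$ and $q=3$, and suppose that $|C|>3\cdot 2^{H(1/3)n}$. Three uses of part (2) give some $c \in C$ and $\mu,\nu,\rho \in J$ with $\mu(x_c)=\nu(y_c)=\rho(z_c)=1$, supported respectively in
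\begin{equation*}
\{x_i: i \in C,\ i \leq c\}, \quad \{y_j: j \in C,\ j \geq c\} \quad\text{and}\quad \{z_l: l \in C\}.
\end{equation*}
By (\ref{eqn.triangular}) the only solution of $x_i+y_j+z_l=0$ with $i \leq c \leq j$ is $i=j=l=c$. Hence $\mu\ast\nu\ast\rho(0)=1$, contrary to part (1). We conclude that $k \leq 2|C|+1 \leq 6(8N)^{H(1/3)}+1$.
\end{proof}
Theorem \ref{thm.exponent} needs two further lemmas, of which the first passes to a quotient. It adapts the modelling lemma of \cite{San20}, and so that of Green and Ruzsa \cite[Proposition 6.1]{GR07}. For general $r$ we do not try to make the quotient small, and ask only that the witnesses be dense in the cosets they meet of an elementary subgroup of large rank.
\begin{lemma}\label{lem.model}
Suppose that $G$ has exponent $r$, and $A \subset G$ has size $N$ and the $3l$-order property for some $l \geq 2$. Then there is a finite Abelian group $G'$, a subgroup $V \leq G'$ isomorphic to $\F_p^n$ with $p$ prime and $r^n \geq l$, and sets $S'$ and $T'$ witnessing the $l$-order property in a subset of $G'$, such that
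\begin{equation*}
|S'+V|,|T'+V| \leq 32r(N/l)^{10}l.
\end{equation*}
\end{lemma}
We shall use two standard estimates for finite non-empty sets $X$, $Y$ and $B$ in an Abelian group. Ruzsa's triangle inequality \cite[Lemma 2.6]{TV06} gives $|X||Y-B| \leq |Y+X||X+B|$. The Pl\"unnecke--Ruzsa inequality (see \cite[\S6.5]{TV06} or \cite{Pet12}) says that if $|Y+B| \leq L|Y|$ then $|uB-vB| \leq L^{u+v}|Y|$ for all $u,v \in \N$, where $uB$ is the $u$-fold sumset.
\begin{proof}
Let $s$ and $t$ witness the $3l$-order property in $A$. Passing to the subgroup generated by $A$ and their entries, we may assume that $G$ is finite. Put $K:=N/l \geq 1$ and
\begin{align*}
X&:=\{s_i: i \leq l\}, & S&:=\{s_i: l<i \leq 2l\},\\
T&:=\{t_j: l<j \leq 2l\}, & Y&:=\{t_j: j>2l\}.
\end{align*}
These all have size $l$, and $X+T$, $X+Y$ and $S+Y$ are contained in $A$. Hence $|Y+S| \leq Kl$, and $|Y-T| \leq K^2l$ by the triangle inequality. The set $B:=S \cup (-T)$ therefore has $|Y+B| \leq 2K^2|Y|$. Writing $D:=(S+T)-(S+T)$ we have $S+D \subset 3B-2B$ and $T+D \subset 2B-3B$, so
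\begin{equation}\label{eqn.plunnecke}
|S+D|,|T+D| \leq 32K^{10}l.
\end{equation}

Let $\Gamma \leq G$ be maximal subject to $\Gamma \cap D=\{0\}$, and let $\phi:G \rightarrow G':=G/\Gamma$ be the quotient map. Then $\phi$ is injective on $S+T$, so $S':=\phi(S)$ and $T':=\phi(T)$ witness the $l$-order property in $\phi(A \cap (S+T))$. By the maximality of $\Gamma$, every non-trivial subgroup of $G'$ contains a non-zero element of $\phi(D)$.

Write $G'$ as a product of $n$ non-trivial cyclic groups, the order of each dividing that of the next. All these orders divide $r$, so $r^n \geq |G'| \geq l$. Let $p$ be a prime dividing the smallest of them, so that $p \leq r$ and $V:=\{x \in G': px=0\}$ is isomorphic to $\F_p^n$. Each one-dimensional subspace of $V$ contains a non-zero element of $\phi(D)$, whence
\begin{equation*}
|\phi(D) \cap V| \geq \frac{p^n-1}{p-1} \geq \frac{|V|}{p}.
\end{equation*}
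Every coset of $V$ meeting $S'$ thus contains at least $|V|/p$ elements of $\phi(S+D)$, and so $|S'+V| \leq p|S+D|$. The same holds for $T'$, and (\ref{eqn.plunnecke}) completes the proof.
\end{proof}
The second lemma is the heart of the matter.
\begin{lemma}\label{lem.four}
Suppose that $G$ is a finite Abelian group, $V \leq G$ is isomorphic to $\F_p^n$, and $S$ and $T$ witness the $k$-order property in some $A \subset G$. Then
\begin{equation*}
k \leq 4(\lceil \log_2k\rceil+1)\kappa^n\max\{|S+V|,|T+V|\}.
\end{equation*}
\end{lemma}
Outside characteristic $2$ the sums along a diagonal may all be equal, so they cannot serve as a third variable. We work with the equation $s_i+t_j=s_{i'}+t_{j'}$ instead, and having four variables is also the reason for the better exponent. The configuration is triangular provided that no diagonal sum $s_c+t_c$ reappears above the diagonal. Most of the proof consists of showing that the relevant reappearances can be removed, one dyadic scale at a time, by discarding few indices. The greedy choice of a matching used for this was suggested by Arsovski's proof of Snevily's conjecture \cite{Ars11}.
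\begin{proof}
Let $s$ and $t$ be the witnessing vectors, let $J$ be given by Lemma \ref{lem.clp} with $q=4$, and put $\sigma:=\kappa^n\max\{|S+V|,|T+V|\}$. For $\mu,\nu,\mu',\nu' \in J$ we have
\begin{equation}\label{eqn.orth}
\sum_{z \in G}(\mu\ast\nu)(z)(\mu'\ast\nu')(z)=\mu\ast\nu\ast\widetilde{\mu'}\ast\widetilde{\nu'}(0)=0.
\end{equation}
Let $Z$ be the set of $z \in A$ such that $\mu\ast\nu(z)=0$ for all $\mu,\nu \in J$ with $\mu\ast\nu$ supported in $A$, and put
\begin{equation*}
I_0:=\{1 \leq c \leq k: s_c+t_c \in Z\}.
\end{equation*}

We first show that $I_0$ is large. For all but at most $2\sigma$ indices $c$ there are $\mu',\nu' \in J$ with $\mu'(s_c)=\nu'(t_c)=1$, supported in $\{s_i: i \geq c\}$ and $\{t_j: j \leq c\}$ respectively. If $i \geq c \geq j$ then $s_i+t_j \in A$ only when $i=j=c$, so $\mu'\ast\nu'$ agrees with $\delta_{s_c+t_c}$ on $A$. Then (\ref{eqn.orth}) shows that $c \in I_0$. Thus
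\begin{equation}\label{eqn.start}
|I_0| \geq k-2\sigma.
\end{equation}

In the other direction we have the following. For a pair of indices $e=(i_e,j_e)$ we call $z_e:=s_{i_e}+t_{j_e}$ the \textbf{value} of $e$.
\begin{claim}
Suppose that $M$ is a set of pairs with values in $Z$, with distinct first coordinates and with distinct second coordinates. Suppose also that $\preceq_1$ and $\preceq_2$ are total orders on $M$ such that, whenever $f \preceq_1 e$ and $g \preceq_2 e$,
\begin{enumerate}
\item[(a)] $i_f \leq j_g$; and
\item[(b)] $s_{i_f}+t_{j_g}=z_e$ only if $f=g=e$.
\end{enumerate}
Then $|M| \leq 2\sigma$.
\end{claim}
Indeed, if $|M|>2\sigma$ then there is $e \in M$ and $\mu,\nu \in J$ with $\mu(s_{i_e})=\nu(t_{j_e})=1$, supported in $\{s_{i_f}: f \preceq_1 e\}$ and $\{t_{j_g}: g \preceq_2 e\}$ respectively. By (a) the function $\mu\ast\nu$ is supported in $A$, and by (b) it takes the value $1$ at $z_e$. This contradicts $z_e \in Z$, and the claim is proved.

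Put $m:=\lceil \log_2k\rceil$. For $0 \leq l \leq m$ the \textbf{$l$-blocks} are the $2^l$ intervals of length $2^{m-l}$ which partition $\{1,\dots,2^m\}$. We shall construct sets $I_0 \supset I_1 \supset \dots \supset I_m$ with $|I_l\setminus I_{l+1}| \leq 4\sigma$ such that
\begin{equation}\label{eqn.block}
\text{if } i,j \in I_l \text{ and } s_i+t_j \in Z \text{ then } i \text{ and } j \text{ lie in the same } l\text{-block.}
\end{equation}
This is trivial for $l=0$. Suppose that it holds for some $l<m$.

Call $(i,j) \in I_l^2$ an \textbf{edge} if its value is in $Z$ and $i$ and $j$ lie in different $(l+1)$-blocks. Since $Z \subset A$ an edge has $i \leq j$. So by (\ref{eqn.block}) there is an $l$-block, the block of the edge, with $i$ in its left half and $j$ in its right half. In particular no index is the first coordinate of one edge and the second coordinate of another. As the entries of $s$ are distinct, and so are those of $t$, it follows that different edges with the same value have no index in common.

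Fix a total order on $Z$. Run through the edges in increasing order of value, and put an edge into $M$ if it has no index in common with those already there. The resulting set $M$ has the property that
\begin{equation}\label{eqn.greedy}
\text{if } f,g \in M \text{ are distinct and } h=(i_f,j_g) \text{ is an edge then } z_h>\min\{z_f,z_g\}.
\end{equation}
To see this note that $h$ was rejected, so it shares an index with an edge chosen earlier. That edge can only be $f$ or $g$. Its value is at most $z_h$, and is not equal to $z_h$ because the two edges share an index.

Define two orders on $M$ as follows. For $\preceq_1$, sort by block from left to right, then by decreasing value, and then by increasing first coordinate. For $\preceq_2$, sort by block from right to left, then by decreasing value, and then by decreasing first coordinate.

Suppose that $f \preceq_1 e$ and $g \preceq_2 e$. Then $i_f$ is to the left of the midpoint of the block of $e$ and $j_g$ is to the right of it, which gives (a). Suppose further that $s_{i_f}+t_{j_g}=z_e$. By (\ref{eqn.block}) the edges $e$, $f$ and $g$ all have the same block. Hence $(i_f,j_g)$ is an edge with value $z_e$, while $z_f,z_g \geq z_e$ by the definition of the orders. Now (\ref{eqn.greedy}) forces $f=g$. It follows that $z_f=z_e$, and then the orders give $i_f \leq i_e \leq i_f$, so that $f=e$. This is (b).

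By the claim $|M| \leq 2\sigma$. Let $I_{l+1}$ be $I_l$ with the at most $4\sigma$ indices occurring in $M$ removed. Every edge contains one of these indices, so (\ref{eqn.block}) holds for $l+1$ and the construction is complete.

The $m$-blocks are singletons. Hence, by (\ref{eqn.block}), the claim applies to $\{(c,c): c \in I_m\}$ with $\preceq_1$ increasing in $c$ and $\preceq_2$ decreasing in $c$, and gives $|I_m| \leq 2\sigma$. Together with (\ref{eqn.start}) this shows that $k \leq 2\sigma+4\sigma m+2\sigma$, as required.
\end{proof}
The remaining upper bounds now follow quickly.
\begin{proof}[Proof of Theorem \ref{thm.dense}]
Apply Lemma \ref{lem.four} with $G=V=\F_p^n$, and use $k \leq p^n$ to bound the logarithm.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.exponent}]
Suppose that $A$ has the $k$-order property with $k \geq 6$, and put $l:=\lfloor k/3\rfloor$. Applying Lemma \ref{lem.four} to the output of Lemma \ref{lem.model} gives
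\begin{equation*}
l \leq 128r(\lceil \log_2l\rceil+1)\kappa^n(N/l)^{10}l \quad\text{with}\quad r^n \geq l.
\end{equation*}
Here $\kappa^n \leq l^{-(1-H(1/4))/\log_2r}$, and $1-H(1/4)=0.188\dots>10/54$. It follows that $N=\Omega_r(l^{1+1/(54\log_2r)})$, which rearranges to $l=O_r(N^{1-1/(54\log_2r+1)})$. Since $54\log_2r+1 \leq 55\log_2r$ we are done.
\end{proof}
If $S$ and $T$ witness the order property in $A \subset \F_2^\infty$ then $S+S$ and $T+T$ lie in $A+A$, so $D:=(S+T)-(S+T)$ lies in $4A$. Taking a maximal quotient as in Lemma \ref{lem.model} gives $G'=\phi(D)$, and then Theorem \ref{thm.dense} shows that $A$ is $O(|4A|^{H(1/4)}\log 2|4A|)$-stable. Thus Theorem \ref{thm.dyadic} does hold with exponent $H(1/4)+o(1)$ when $|4A|=N^{1+o(1)}$. The obstacle in general is that Lemma \ref{lem.four} needs every sum below the diagonal to stay outside the image of $A$, whereas a random homomorphism to a group of size $O(N)$ only arranges this for most of them.

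We finish with the constructions. Say that $s,t \in G^k$ form a \textbf{comparing pair} of length $k$ if the element $s_i+t_j$ determines which of $i<j$, $i=j$ and $i>j$ holds. Such a pair witnesses the $k$-order property in $\{s_i+t_j: i \leq j\}$, and continues to do so if we enlarge this set by elements outside $S+T$. In an infinite group it therefore supplies an example of every size $N \geq |S+T|$. The Cartesian product of comparing pairs, with its indices ordered lexicographically, is again a comparing pair. Lengths multiply under this operation, and so do the sizes of the sumsets.
\begin{proof}[Proof of Proposition \ref{prop.exponent}]
Put $b:=\lceil r/2\rceil$. Since $2b-1 \leq r$, the vectors given by $s_i:=-i$ and $t_j:=j$ for $1 \leq i,j \leq b$ form a comparing pair in $\Z/r\Z$. Let $n \geq 0$ be maximal with $r^n \leq N$. The $n$th power of this pair has a sumset of size at most $N$, and has length
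\begin{equation*}
b^n \geq (r^n)^{1-1/\log_2r} \geq (N/r)^{1-1/\log_2r}.\qedhere
\end{equation*}
\end{proof}
The example in \cite{San20} concatenates many pairs of complementary coordinate subspaces, and gains because subspaces from different pairs overlap. (The same family of pairs appears in \cite{CKSU05}.) We keep this outline and make two changes. We use only a random selection of the available pairs, and we replace the subspaces by products of a small configuration whose cross sums overlap further.
\begin{proof}[Proof of Proposition \ref{prop.lower}]
Let $e_1,\dots,e_6$ be a basis of $\F_2^6$ and put $E:=\langle e_1,e_2,e_3,e_4\rangle$. Let $\Theta$ be the set of six quadruples $\theta=(x,y,U,W)$ in which $(x,y)$ is $(e_5,e_6)$ or $(e_6,e_5)$, and $(U,W)$ is one of
\begin{equation*}
(\langle e_1,e_2\rangle,\langle e_3,e_4\rangle), \quad (\langle e_1,e_3\rangle,\langle e_2,e_4\rangle), \quad (\langle e_1,e_4\rangle,\langle e_2,e_3\rangle).
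\end{equation*}
Given $\theta \in \Theta$, list $U$ as $u_1,\dots,u_4$ and $W$ as $w_1,\dots,w_4$, and put
\begin{align*}
s^\theta&:=(u_1,\dots,u_4,\ x+w_1,\dots,x+w_4),\\
t^\theta&:=(w_1,\dots,w_4,\ y+u_1,\dots,y+u_4).
\end{align*}
This is a comparing pair of length $8$. Indeed, the coset of $E$ containing $s^\theta_i+t^\theta_j$ determines which half each of $i$ and $j$ lies in, and if they lie in the same half then the sum determines $i$ and $j$ because $U \cap W=\{0\}$.

Write $S_\theta$ and $T_\theta$ for the sets of entries. For $\theta'=(x',y',U',W') \in \Theta$ we have
\begin{equation*}
S_\theta+T_{\theta'}=(U+W') \cup (y'+U+U') \cup (x+W+W') \cup (x+y'+W+U').
\end{equation*}
If $x \neq y'$ then these four sets lie in different cosets of $E$. If $x=y'$ then the first and last lie in $E$ and the other two lie in $x+E$. When $(U,W) \neq (U',W')$, the spaces $U+W'$, $U+U'$, $W+W'$ and $W+U'$ are the four coordinate hyperplanes of $E$, and any two of these have a union of size $12$. The size of $S_\theta+T_{\theta'}$ is therefore as follows.
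\begin{equation*}
\begin{array}{c|cc}
 & (U,W)=(U',W') & (U,W) \neq (U',W')\\ \hline
x \neq y' & 16+4+4+16=40 & 8+8+8+8=32\\
x=y' & 16+7=23 & 12+12=24
\end{array}
\end{equation*}
In particular $|S_\theta+T_\theta|=40$, while for independent uniform $\theta$ and $\theta'$,
\begin{equation*}
\mathbb{E}|S_\theta+T_{\theta'}|=\frac{40+2\cdot 32+23+2\cdot 24}{6}=\frac{175}{6}=40\cdot\frac{35}{48}.
\end{equation*}

We may assume that $N \geq 2$. Let $m \geq 0$ be maximal with $2(384/7)^m \leq N$, and put $R:=\lfloor (48/35)^m\rfloor$. Choose $R$ words in $\Theta^m$ independently and uniformly. The product of the pairs indexed by the letters of the $a$th word is a comparing pair of length $8^m$ in $\F_2^{6m}$, with sets of entries $S_a$ and $T_a$, say. By independence
\begin{equation*}
\mathbb{E}\sum_{1 \leq a,b \leq R}|S_a+T_b| \leq R\cdot 40^m+R^2\left(\frac{175}{6}\right)^m \leq 2\left(\frac{384}{7}\right)^m \leq N,
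\end{equation*}
so we may fix words for which the sum is at most $N$.

Regard $\F_2^{6m}$ as a subspace of $\F_2^\infty$, and let $f_1,\dots,f_R,g_1,\dots,g_R \in \F_2^\infty$ be linearly independent modulo this subspace. Let $s$ list $f_1+S_1,\dots,f_R+S_R$ and let $t$ list $g_1+T_1,\dots,g_R+T_R$, each set in its given order. An element of $f_a+g_b+S_a+T_b$ determines $a$ and $b$, and when $a=b$ it also determines how the two indices compare. Hence $s$ and $t$ form a comparing pair. Its sumset has size at most $N$, and its length is
\begin{equation*}
R\cdot 8^m \geq \frac{1}{2}\left(\frac{384}{35}\right)^m=\frac{1}{2}\left(\frac{384}{7}\right)^{\gamma m}=\Omega(N^\gamma).\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{BCCGU17}

\bibitem[Ars11]{Ars11}
B.~Arsovski.
\newblock A proof of {S}nevily's conjecture.
\newblock {\em Israel J. Math.}, 182:505--508, 2011.

\bibitem[BCCGU17]{BCCGU17}
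J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, and C.~Umans.
\newblock Which groups are amenable to proving exponent two for matrix multiplication?
\newblock 2017, arXiv:1712.02302.

\bibitem[CKSU05]{CKSU05}
H.~Cohn, R.~Kleinberg, B.~Szegedy, and C.~Umans.
\newblock Group-theoretic algorithms for matrix multiplication.
\newblock In {\em 46th Annual IEEE Symposium on Foundations of Computer Science}, pages 379--388, 2005.

\bibitem[CLP17]{CLP17}
E.~S. Croot, V.~F. Lev, and P.~P. Pach.
\newblock Progression-free sets in {$\mathbb{Z}_4^n$} are exponentially small.
\newblock {\em Ann. of Math. (2)}, 185(1):331--337, 2017.

\bibitem[Con20]{Con20}
G.~Conant.
\newblock Quantitative structure of stable sets in arbitrary finite groups.
\newblock 2020, arXiv:2004.02819.

\bibitem[CPT17]{CPT17}
G.~Conant, A.~Pillay, and C.~Terry.
\newblock A group version of stable regularity.
\newblock 2017, arXiv:1710.06309.

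\bibitem[EG17]{EG17}
J.~S. Ellenberg and D.~Gijswijt.
\newblock On large subsets of {$\mathbb{F}_q^n$} with no three-term arithmetic progression.
\newblock {\em Ann. of Math. (2)}, 185(1):339--343, 2017.

\bibitem[GR07]{GR07}
B.~J. Green and I.~Z. Ruzsa.
\newblock Freiman's theorem in an arbitrary {A}belian group.
\newblock {\em J. Lond. Math. Soc. (2)}, 75(1):163--175, 2007.

\bibitem[KO17]{KO17}
T.~Kim and S.~Oum.
\newblock An upper bound on tricolored ordered sum-free sets.
\newblock 2017, arXiv:1708.07263.

\bibitem[Pet12]{Pet12}
G.~Petridis.
\newblock New proofs of {P}l{\"u}nnecke-type estimates for product sets in groups.
\newblock {\em Combinatorica}, 32(6):721--733, 2012.

\bibitem[Pet16]{Pet16}
F.~Petrov.
\newblock Combinatorial results implied by many zero divisors in a group ring.
\newblock 2016, arXiv:1606.03256.

\bibitem[San20]{San20}
T.~Sanders.
\newblock The stability of finite sets in dyadic groups.
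\newblock {\em Acta Arith.}, 192(2):155--164, 2020, arXiv:1811.00468.

\bibitem[She71]{She71}
S.~Shelah.
\newblock Stability, the f.c.p., and superstability; model theoretic properties of formulas in first order theory.
\newblock {\em Ann. Math. Logic}, 3(3):271--362, 1971.

\bibitem[ST16]{ST16}
W.~Sawin and T.~C. Tao.
\newblock Notes on the ``slice rank'' of tensors.
\newblock {\em What's new} (blog), 24 August 2016.

\bibitem[TV06]{TV06}
T.~C. Tao and V.~H. Vu.
\newblock {\em Additive combinatorics}, volume 105 of {\em Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem[TW19]{TW19}
C.~Terry and J.~Wolf.
\newblock Stable arithmetic regularity in the finite field model.
\newblock {\em Bull. Lond. Math. Soc.}, 51(1):70--88, 2019.

\end{thebibliography}

\end{document}
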